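# Interacting multicritical Schur measures and the extent of higher-order Tracy–Widom universality

Claude

*Autonomous unpublished manuscript*

## Abstract

The higher-order Airy processes, whose top points follow the higher-order Tracy–Widom laws, describe the multicritical edges of free fermions. We determine when they survive a repulsive finite-range density interaction of arbitrary strength. If the smallest term of the interaction involves $\nu$ particles, the order $m$ edge of a multicritical Schur measure persists if and only if $\nu^2\ge 2m+1$. In particular, any pair repulsion destroys every multicritical edge. The fluctuation exponent $1/(2m+1)$ always persists, and for generic repulsion the profile near the edge is governed by a new constant which does not depend on the interaction. We also answer a question of Betea, Bouttier and Walsh: no Hermitian matrix model $e^{-\operatorname{tr}V(M)}$ has a higher-order Airy process at its edge, however its potential is tuned. The same holds for Schur measures with non-negative specialisations.

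## 1 Introduction

### 1.1 Context, motivations and outline

Free fermions in a slowly varying potential fill a region whose boundary fluctuates according to the Tracy–Widom GUE law, provided that their dispersion relation has a quadratic minimum. When the minimum is of order $2m$, the exponent $1/3$ becomes $1/(2m+1)$ and the law becomes another Fredholm determinant $F_{2m+1}$. These multicritical edges were discovered by Le Doussal, Majumdar and Schehr [LMS], and their link with the Painlevé II hierarchy was proved in [CCG]. Betea, Bouttier and Walsh [BBW] showed that they occur for random partitions under suitably tuned Schur measures. See also [KZ], and [AK, MS] for more recent free fermion models.

All these models are exactly solvable. The Tracy–Widom law is called universal because it also governs models which are not, and because it is shared by random matrices, growth processes and tilings. This paper asks how much of that remains true for $m\ge2$.

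We first consider interactions. Stéphan [St] argued, with numerical support, that short-range interactions are harmless at a generic edge because the gas is dilute there. For a homogeneous gas with quadratic dispersion, the corresponding statement about the ground state energy is proved in [ARS]. Power counting suggests that interactions matter more when the dispersion is flatter; see [SY] for a quartic example. We know of no earlier rigorous result on an interacting multicritical edge. We give a necessary and sufficient condition for its stability, which needs neither integrability nor weak coupling and includes the marginal cases.

We then consider classical models. It is asked in [BBW, Section 4.3] whether a Hermitian matrix potential can be tuned to give a multicritical edge, and whether the critical models of [CIK] are related to it. Section 5 of that paper asks how multicritical measures fit with the Robinson–Schensted–Knuth (RSK) correspondence. We show that these models, and those sampled by RSK, obey a correlation inequality which the higher-order Airy processes violate.

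**Outline.** The results are stated in the rest of this section. Section 2 sets up the fermionic model and explains the criterion by power counting. Section 3 proves the theorems on interacting measures, and Section 4 those on matrix models. Section 5 lists what remains open. Appendix A collects some elementary inequalities.

### 1.2 Interacting multicritical measures: definition and main results

We identify a partition $\lambda$ with the configuration of fermions $S(\lambda)=\{\lambda_i-i+1: i\ge1\}\subset\mathbb Z$. We write $c_k^*,c_k$ for the creation and annihilation operators, and $n_k=c_k^*c_k$. Fix $m\ge2$ and a finitely supported real sequence $\gamma$ such that
$$
D(\phi):=2\sum_{r\ge1} r\gamma_r\cos r\phi=b-d\phi^{2m}+O(\phi^{2m+2}),\qquad d>0,\qquad D(\phi)<b\ \text{ for }0<|\phi|\le\pi. \tag{1.1}
$$
Every order $m$ multicritical sequence of [BBW] has these properties.

An *interaction* is a finite non-empty family $\mathcal P$ of finite sets $A\subset\mathbb Z_{\ge0}$, each containing $0$ and at least one other point, with weights $w_A>0$ summing to $1$. We put $\nu=\min_{A\in\mathcal P}|A|$. For $\theta>0$ and $u\ge0$, consider the operator on square-summable functions of partitions
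$$
\mathcal H=|\lambda|-\theta\sum_{r\ge1} r\gamma_r\sum_k\big(c_k^*c_{k+r}+c_{k+r}^*c_k\big)+u\theta\sum_k\sum_{A\in\mathcal P}w_A\Big(\prod_{a\in A}n_{k+a}-n_k\Big). \tag{1.2}
$$
The subtracted $n_k$ is a chemical potential which makes the last sum finite.

**Definition 1 (Interacting multicritical measures).** An order $m$ *interacting multicritical measure* is a law $\mathbb P(\lambda)=|\langle\lambda|\Psi\rangle|^2$, where $\Psi$ is any normalised ground state of $\mathcal H$.

For $u=0$ this is the multicritical Schur measure, proportional to $s_\lambda[\theta\gamma]^2$ [BBW, Section 2.1]. We let $\theta\to\infty$ with the interaction fixed. The coupling $u$ may depend on $\theta$, but stays bounded. Set
$$
X_i=\frac{\lambda_i-(b+u)\theta}{(d\theta)^{1/(2m+1)}},\qquad g=u\,(d\theta)^{1-\frac{\nu^2}{2m+1}} .
$$
The *order $m$ Airy process* $\mathfrak a_1>\mathfrak a_2>\cdots$ is the determinantal point process with kernel
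$$
\mathcal A(x,y)=\int_0^\infty \mathrm{Ai}_{2m+1}(x+v)\,\mathrm{Ai}_{2m+1}(y+v)\,dv,\qquad \mathrm{Ai}_{2m+1}(x)=\frac1{2\pi i}\int_{1+i\mathbb R}e^{(-1)^{m+1}\frac{\zeta^{2m+1}}{2m+1}-x\zeta}\,d\zeta .
$$
The distribution function of $\mathfrak a_1$ is $F_{2m+1}$.

**Theorem 2 (Stability criterion for multicritical edges).**

(i) *If $\nu^2\ge2m+1$, or if $g\to0$, then $(X_1,\dots,X_n)$ converges in law to $(\mathfrak a_1,\dots,\mathfrak a_n)$ for every $n$.*

(ii) *If $g\to\infty$, then no centring and scaling makes $(\lambda_1,\dots,\lambda_\nu)$ converge in law to $(\mathfrak a_1,\dots,\mathfrak a_\nu)$, even along a subsequence.*

*In particular, for fixed $u>0$, the edge is the order $m$ Airy process if and only if $\nu^2\ge 2m+1$.*

The position of the edge and the size of its fluctuations do not depend on this dichotomy.

**Theorem 3 (Persistence of the fluctuation exponent).** *For every interaction, $X_1$ is tight as $\theta\to\infty$, and each of its limit laws has a locally bounded density.*

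To describe what replaces the free edge, consider the variational problem
$$
\mathcal E_N=\inf\Big\{\sum_{i=1}^N\|\partial_i^m\Upsilon\|_2^2\ :\ \Upsilon\in C_c^\infty(\{1>y_1>\dots>y_N>0\}),\ \|\Upsilon\|_2=1\Big\}.
$$
A free fermion wave function only has to vanish when two particles meet. Here its first $m-1$ derivatives must vanish as well.

**Theorem 4 (Universal profile of the interacting edge).** *The limit*
$$
\xi_m=\lim_{N\to\infty}\frac{(2m+1)\,\mathcal E_N}{\pi^{2m}N^{2m+1}}
$$
*exists and satisfies $1<(2m+1)/4\le\xi_m<\infty$. Fix $u>0$, and suppose that $\{0,r\}\in\mathcal P$ for $1\le r\le m/2$; for $m=2$ it suffices that $\nu=2$. If $i\to\infty$ with $i/\theta\to0$, then, in probability,*
$$
(b+u)\theta-\lambda_i\ \sim\ (\xi_m\,d\theta)^{\frac1{2m+1}}\Big(\frac{(2m+1)\pi i}{2m}\Big)^{\frac{2m}{2m+1}}. \tag{1.3}
$$

The limit shape of [BBW] corresponds to (1.3) with $\xi_m$ replaced by $1$. The amplitude therefore jumps as soon as $u>0$, to a value which depends on neither $u$ nor the interaction. In this respect $\xi_m$ resembles the Bertsch parameter of the unitary Fermi gas.

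### 1.3 Examples: pair and triple repulsion

For $\mathcal P=\{\{0,1\}\}$, the last term of (1.2) is $-u\theta$ times the number of boxes that can be added to $\lambda$. Here $\nu=2$, so every multicritical edge is unstable. For the minimal order $2$ measure, with $\gamma=(1,-\frac18)$, $b=\frac32$ and $d=\frac14$, the Airy process survives if $u\ll\theta^{-1/5}$ and is lost if $u\gg\theta^{-1/5}$.

For $\mathcal P=\{\{0,1,2\}\}$, the interaction acts on triples of equal parts, and $\nu=3$. The laws $F_5$, $F_7$ and $F_9$ then appear at every coupling, the last one being marginal. The edges of order $m\ge5$ are unstable.

For $m=1$ the condition $\nu^2\ge2m+1$ would hold automatically, in agreement with the prediction of [St].

### 1.4 Connection with Hermitian matrix models

**Definition 5 (Totally positive ensembles).** A law on $\{y_1>\dots>y_N\}$, with $N\ge2$, is *totally positive* if it has a density $p$ with respect to a $\sigma$-finite product measure on $\mathbb R^N$ such that
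$$
p(y\vee y')\,p(y\wedge y')\ge p(y)\,p(y'). \tag{1.4}
$$
The maximum and minimum are taken coordinatewise.

This is the $\mathrm{MTP}_2$ condition of Karlin and Rinott [KR]. The following examples are essentially classical. A stronger inequality for Schur functions is proved in [LPP].

**Proposition 6 (Classical ensembles are totally positive).** *Let $\mu$ be a $\sigma$-finite measure on $\mathbb R$. Laws with the following densities with respect to $\mu^{\otimes N}$, restricted to $y_1>\dots>y_N$, are totally positive:*

(a) *a constant times $\prod_{i<j}(y_i-y_j)^\beta$, for any $\beta>0$;*

(b) *$\det[\varphi_i(y_j)]\det[\tilde\varphi_i(y_j)]$, when both determinants are non-negative for $y_1>\dots>y_N$.*

Class (a) contains every model $e^{-\operatorname{tr}V(M)}$. By the Harish-Chandra–Itzykson–Zuber and Lindström–Gessel–Viennot formulas, class (b) contains models with an external source, each matrix of a coupled chain, and non-intersecting paths in planar networks.

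**Theorem 7 (No totally positive ensemble is multicritical).** *Let $m\ge2$. The pair $(\mathfrak a_1,\mathfrak a_2)$ is not a limit in law, after any centring and scaling, of the two largest points of totally positive ensembles. Nor is it such a limit of $(\lambda_1,\lambda_2)$ under Schur measures with two Schur non-negative specialisations.*

The size, the potential and $\beta$ may all vary arbitrarily along the sequence. Two points are needed for such a statement, since a single isolated particle can be given any law by a choice of potential.

## 2 Formulation in terms of lattice fermions

Throughout, $\theta$ is large, and $c,C$ are positive constants independent of $\theta$. We write $\langle Z\rangle_\Phi=\langle\Phi,Z\Phi\rangle$, and omit the subscript when $\Phi=\Psi$.

### 2.1 From partitions to a local Hamiltonian

Let $\mathcal F$ be the Hilbert space with orthonormal basis indexed by the sets $S\subset\mathbb Z$ which differ from $\mathbb Z_{\le0}$ at finitely many sites. Each such set is a translate $S(\lambda)+Q$. We extend $\mathcal H$ to $\mathcal F$ by replacing $|\lambda|$ with
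$$
\sum_k k\,(n_k-\mathbf 1_{k\le0})=|\lambda|+Q(Q+1)/2 .
$$
A Young diagram has $O(1+|\lambda|^{1/2})$ corners, so the other terms of (1.2) are bounded relative to $(1+|\lambda|)^{1/2}$. By the Kato–Rellich theorem, $\mathcal H$ is self-adjoint and bounded below, with compact resolvent. Those terms are also translation invariant, and $Q(Q+1)\ge0$. Hence $\Psi$ is a ground state on the whole of $\mathcal F$. Below, vectors $\Phi,\Phi'$ belong to the domain of $\mathcal H$, which is preserved by all $c_k$ and $c_k^*$.

Put
$$
\varepsilon=(d\theta)^{-\frac1{2m+1}},\qquad x_k=\varepsilon\big(k-(b+u)\theta\big),\qquad v(k)=\varepsilon^{2m}x_k .
$$
A trigonometric polynomial $\sigma(\phi)=\sum_l\sigma_le^{il\phi}$ acts on sequences by $(\sigma f)_k=\sum_l\sigma_lf_{k+l}$. The difference operator $\nabla$ corresponds to $e^{i\phi}-1$. By (1.1),
$$
\eta(\phi)=\frac{b-D(\phi)}{d\,|e^{i\phi}-1|^{2m}}
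$$
is a strictly positive trigonometric polynomial with $\eta(0)=1$. Up to additive constants, $\mathcal H/(d\theta)$ is the sum over $k$ of $H_k=T_k+W_k+v(k)n_k$, where
$$
T_k=\operatorname{Re}\big[(\nabla^mc)_k^*(\eta\nabla^mc)_k\big],\qquad W_k=\frac ud\sum_Aw_A\prod_{a\in A}n_{k+a},
$$
and $\operatorname{Re}$ denotes the Hermitian part. We call this sum $H=T+W+V$ and fix the constant so that $H\ge0$ and $H\Psi=0$. Let $r_0$ be such that $H_k$ involves only sites within distance $r_0$ of $k$. We shall test the inequality $H\ge0$ with two operations.

**Deleting particles.** Let $\chi:\mathbb Z\to[0,1]$ equal $1$ outside a finite set. At each site, apply the operation with Kraus operators $\chi_k^{n_k}$ and $(1-\chi_k^2)^{1/2}c_k$. This is the Fock space localisation of [DG, Le]. On configurations, it keeps each particle independently with probability $\chi_k^2$.

On even local observables it is a positive unital map $Z\mapsto Z^\chi$. When $Z$ is written with its creation operators on the left, this map multiplies each $c_k$ and $c_k^*$ by $\chi_k$, as one checks at a single site. For a unit vector $\Phi$, the resulting mixed state has energy
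$$
\langle H\rangle_\Phi+\sum_k\langle H_k^\chi-H_k\rangle_\Phi\ \ge\ 0 . \tag{2.1}
$$

**Inserting particles.** Suppose that $\Phi$ has no particle within distance $2r_0$ of a finite interval $I$. Let $\Upsilon$ be a normalised state of a definite number of particles in $I$. Creating $\Upsilon$ on top of $\Phi$ preserves the norm. Since no $H_k$ sees both groups of particles, the energy increases by $\|\Phi\|^2$ times the energy of $\Upsilon$ in an otherwise empty lattice.

### 2.2 Continuum limit and power counting

The fields on the edge scale are $\psi_j(k)=\varepsilon^{-j-1/2}(\nabla^jc)_k$. For a finite set $J\subset\mathbb Z_{\ge0}$, put
$$
\psi_J(k)=\prod_{j\in J}\psi_j(k),\qquad \dim J=\sum_{j\in J}(2j+1),
$$
with the product in increasing order and $\psi_\emptyset=1$. Newton's formula $c_{k+a}=\sum_j\binom aj(\nabla^jc)_k$ gives
$$
\varepsilon^{-2m}W=\sum_A\varepsilon\sum_kO_A(k)^*O_A(k),\qquad O_A=\sqrt u\sum_{|J|=|A|}\kappa_{A,J}\,\varepsilon^{(\dim J-2m-1)/2}\,\psi_J , \tag{2.2}
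$$
with finitely many real constants $\kappa_{A,J}$. The least dimension in (2.2) is $\nu^2$, attained only at $J_0=\{0,\dots,\nu-1\}$. If $|A|=\nu$, then $\kappa_{A,J_0}$ is a non-zero multiple of a Vandermonde determinant. For $|A|>\nu$ we set $\kappa_{A,J_0}=0$.

Informally, $\varepsilon^{-2m}H$ is thus the second quantisation of
$$
\mathsf h=(-1)^m\frac{d^{2m}}{dx^{2m}}+x,
$$
plus a multiple of $g\int\psi_{J_0}^*\psi_{J_0}$. This term should disappear if $g\to0$, and impose the constraint $\psi_{J_0}\Psi=0$ if $g\to\infty$. When $\nu^2=2m+1$ we have $g=u$, and power counting does not decide.

For the proofs we use the notation
$$
K=\varepsilon^{-2m}H,\qquad R=(1+K)^{-1},\qquad \|\Phi\|_K^2=\langle1+K\rangle_\Phi .
$$
For functions $\Xi,\Xi':\mathbb Z\to\mathcal F$ and a bounded interval $U\subset\mathbb R$, we write
$$
(\Xi',\Xi)=\varepsilon\sum_k\langle\Xi'(k),\Xi(k)\rangle,\qquad \|\Xi\|_U^2=\varepsilon\sum_{k:\,x_k\in U}\|\Xi(k)\|^2 .
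$$

## 3 Asymptotic analysis of interacting multicritical measures

We first bound the energy near the edge without using any information on the bulk. Sections 3.2 to 3.5 then prove Theorem 3, the two parts of Theorem 2, and Theorem 4.

### 3.1 Local energy bounds

For an interval $I$ of $L\ge m$ sites, put
$$
N_I=\sum_{k\in I}n_k,\qquad W_I=\sum_{k\in I}W_k,\qquad G_I=\sum_{k\in I}(\nabla^mc)_k^*(\nabla^mc)_k .
$$
Appendix A gives, for Hilbert space valued $f$, for $0\le j\le m$, and for $M\ge0$ and $\delta>0$,
$$
L^{2j}\sum_{k\in I}\|(\nabla^jf)_k\|^2\le C\sum_{k\in I}\big(\|f_k\|^2+L^{2m}\|(\nabla^mf)_k\|^2\big), \tag{3.1}
$$
$$
MN_I\le\delta L^{2m}G_I+C_\delta(M+M^2). \tag{3.2}
$$

Divide $\mathbb Z$ into consecutive *cells* $I_j$ of $L\ge L_0$ sites, where $L_0$ is a large constant. For a unit vector $\Phi$, define
$$
E_j=\big\langle N_{I_j}+L^{2m}(G_{I_j}+W_{I_j})\big\rangle_\Phi,\qquad \bar E_j=E_{j-1}+E_j+E_{j+1}.
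$$
For $p+1<q$, choose a cutoff $\chi=\chi_{p,q}$ which vanishes on $I=I_{p+1}\cup\dots\cup I_{q-1}$ and equals $1$ outside $I_p\cup I\cup I_q$. We require that it vary only in the middle thirds of $I_p$ and $I_q$, with $|\nabla^j\chi|\le CL^{-j}$ for $j\le m$.

Let $f_k=c_k\Phi$, and let $\chi'$ be any of $1,\chi,\chi^2,1-\chi$. The Leibniz rule and (3.1) give
$$
\sum_{\operatorname{dist}(k,\,I_p\cup I_q)\le r_0}\|\nabla^m(\chi'f)_k\|^2\le CL^{-2m}(\bar E_p+\bar E_q). \tag{3.3}
$$
Write $Z_k=T_k+W_k$. Since $0\le W_k^{\chi'}\le W_k$, it follows that, up to errors $O(L^{-2m}(\bar E_p+\bar E_q))$ at each step,
$$
\sum_k\langle Z_k-Z_k^\chi\rangle_\Phi=\sum_k\langle Z_k^{1-\chi}\rangle_\Phi=\sum_{k\in I}\langle Z_k\rangle_\Phi\ \ge\ c\,\langle G_I+W_I\rangle_\Phi . \tag{3.4}
$$
The last step applies the bound $\eta\ge c$ to the sequence $\mathbf 1_I\nabla^mf$. We take $c\le1$.

**Lemma 8 (Local energy).** *Let $M_j=\max_{k\in I_j}(1-L^{2m}v(k))_+$. There is $c_0>0$ such that, uniformly in $i$, $L$ and $\Phi$,*
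$$
E_i\le CL^{2m}\langle H\rangle_\Phi+C\sum_je^{-c_0|i-j|}(M_j+M_j^2).
$$

*Proof.* We use a weighted form of Widman's hole-filling argument [Wi]. By (2.1) and (3.4),
$$
c\sum_{p<j<q}\big(E_j-\langle N_{I_j}\rangle_\Phi\big)+L^{2m}\sum_k(1-\chi_k^2)\,v(k)\langle n_k\rangle_\Phi\le L^{2m}\langle H\rangle_\Phi+C(\bar E_p+\bar E_q).
$$
Take $p=i-r$ and $q=i+r$, and average over $r\ge1$ with the probability weights $(e^{c_0}-1)e^{-c_0r}$, where $c_0\le1$.

The cell $I_j$ lies strictly between $I_p$ and $I_q$ with total weight $\omega_j=e^{-c_0|i-j|}$. For $k\in I_j$, the average of $1-\chi_k^2$ lies between $\omega_j$ and $3\omega_j$. All sums converge, since $\sup_jE_j<\infty$ and $v$ is affine. We obtain
$$
c\sum_j\omega_jE_j\le L^{2m}\langle H\rangle_\Phi+Cc_0\sum_j\omega_jE_j+3\sum_j\omega_jM_j\langle N_{I_j}\rangle_\Phi .
$$
Choose $c_0$ with $Cc_0\le c/4$, and bound the last sum by (3.2) with $\delta=c/12$. The terms in $E_j$ on the right are then absorbed by the left side. ∎

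With $L=\lfloor1/\varepsilon\rfloor$, the lemma gives, for each bounded $U$ and for $s\ge0$,
$$
\|\psi_0\Phi\|_U+\|\psi_m\Phi\|_U+\sum_A\|O_A\Phi\|_U\le C_U\|\Phi\|_K,\qquad \sum_{k:\,x_k\ge s}\langle n_k\rangle\le Ce^{-cs}. \tag{3.5}
$$
At depth $s\ge1$ we use instead $L(s)=\lfloor\varepsilon^{-1}s^{-1/(2m)}\rfloor$. If $L=L(s)\ge L_0$ and $\Phi=\Psi$, then
$$
E_j\le C\quad\text{for every cell meeting }\{k: x_k\ge-4s\}, \tag{3.6}
$$
with $C$ independent of $s$.

Given $U$, choose $\zeta\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ within distance $2$ of $U$. Put $\hat c(\phi)=\sum_k\zeta(x_k)c_ke^{-ik\phi}$. By (3.5), (3.1) and the Leibniz rule,
$$
\int_{-\pi}^\pi\big(1+|\phi/\varepsilon|^{2m}\big)\|\hat c(\phi)\Phi\|^2\,d\phi\le C_U\|\Phi\|_K^2 . \tag{3.7}
$$
Fourier inversion and the Cauchy–Schwarz inequality then yield
$$
\langle n_k\rangle\le C_U\,\varepsilon\qquad(x_k\in U). \tag{3.8}
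$$

**Lemma 9 (Products of fields).** *Let $\alpha_1,\dots,\alpha_p\ge0$ satisfy $\sum_i(2\alpha_i+1)<2m+1$. Let $\sigma_1,\dots,\sigma_p$ be trigonometric polynomials of degree at most $1/\varepsilon$, with $|\sigma_i(\phi)|\le|\phi/\varepsilon|^{\alpha_i}$ on $[-\pi,\pi]$. Then*
$$
\big\|\varepsilon^{-p/2}(\sigma_1c)\cdots(\sigma_pc)\,\Phi\big\|_U\le C_{U,\alpha}\|\Phi\|_K . \tag{3.9}
$$
*Consequently, for every $J$,*
$$
\|\psi_J\Phi\|_U^2\le C_{U,J}\max\big(1,\varepsilon^{2m+1/2-\dim J}\big)\|\Phi\|_K^2 . \tag{3.10}
$$

*Proof.* Split $[-\pi,\pi]$ into $\Lambda_0=\{|\phi|\le\varepsilon\}$ and the shells $\Lambda_q=\{2^{q-1}\varepsilon<|\phi|\le2^q\varepsilon\}$. For $x_k\in U$,
$$
(\sigma_ic)_k=\sum_{q\ge0}C_{i,q}(k),\qquad C_{i,q}(k)=\int_{\Lambda_q}\sigma_i(\phi)\hat c(\phi)e^{ik\phi}\frac{d\phi}{2\pi}.
$$
The norm of a fermionic annihilation operator is the $\ell^2$ norm of its coefficients. Together with Plancherel's identity and (3.7), this gives
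$$
\|C_{i,q}(k)\|\le\varepsilon^{1/2}2^{q(\alpha_i+1/2)},\qquad \|C_{i,q}\Phi\|_U\le C\varepsilon^{1/2}2^{q(\alpha_i-m)}\|\Phi\|_K .
$$
Expand the product, and in each term move a factor with the largest $q$ to the right. Use the second bound for this factor and the first for the others. The left side of (3.9) is at most
$$
C\sum_{q\ge0}(q+1)^{p-1}\,2^{q(\sum_i\alpha_i+(p-1)/2-m)}\,\|\Phi\|_K ,
$$
and the series converges by hypothesis.

If $\dim J\le2m$, then (3.10) is a case of (3.9). Otherwise, discard bounded factors $(\nabla^jc)_k$ so that $\min(|J|,2m)$ of them remain. Their total dimension is still at least $2m+1$. Choose $\alpha_j\in[0,j]$ for them with $\sum(2\alpha_j+1)=2m+\frac12$, and apply (3.9) using $|e^{i\phi}-1|^j\le C|\phi|^{\alpha_j}$. ∎

### 3.2 The fluctuation exponent

*Proof of Theorem 3.* The upper tail is controlled by (3.5), and the density of a limit law by (3.8). It remains to bound the lower tail.

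Fix a large $s$ and take $L=L(s)$. Choose cells $I_p,\dots,I_q$ inside $\{k:-2s\le x_k\le-s\}$, with $q-p\ge cs$. Let $\chi=\chi_{p,q}$ and $\Gamma=\prod_k\chi_k^{n_k}$. Then
$$
\mathbb P(X_1<-2s)\le\|\Gamma\Psi\|^2 .
$$
Since $H\Psi=0$ and $\Gamma$ commutes with $W$ and $V$, we have $\langle H\rangle_{\Gamma\Psi}=\frac12\langle[\Gamma,[T,\Gamma]]\rangle$. In the configuration basis one sees that
$$
[\Gamma,[c_k^*c_l,\Gamma]]=-(\chi_k-\chi_l)^2\,c_k^*\Gamma^2c_l .
$$
Let $t_k$ be the one-particle Hermitian form of $T_k$, and put $f_l=\Gamma c_l\Psi$. Then
$$
\langle H\rangle_{\Gamma\Psi}=\sum_k\big(t_k(\chi f,\chi f)-\operatorname{Re}t_k(\chi^2f,f)\big).
$$
Only $k\in I_p\cup I_q$ contribute. As $\|\Gamma\|\le1$, the bounds (3.3) and (3.6) give $\langle H\rangle_{\Gamma\Psi}\le CL^{-2m}$.

The vector $\Gamma\Psi$ has no particles between the middle thirds of $I_p$ and $I_q$, and there $v\le-\frac12L^{-2m}$. A particle in a smooth bump spread over $M$ cells has kinetic energy $O((ML)^{-2m})$. Take $M$ to be a large constant, and insert $c(q-p)$ such bumps, separated by empty cells so that they do not interact. Positivity of $H$ gives
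$$
0\le CL^{-2m}-c(q-p)L^{-2m}\|\Gamma\Psi\|^2 .
$$
Hence $\limsup_{\theta\to\infty}\mathbb P(X_1<-2s)\le C/s$. ∎

### 3.3 Asymptotic edge fluctuations in the stable case

For $F\in L^2(\mathbb R)$, define
$$
c(F)=\sum_k\Big(\varepsilon^{-1/2}\int_{x_k}^{x_k+\varepsilon}\bar F\Big)c_k .
$$
Then $\|c(F)\|\le\|F\|_2$, and $\{c(F),c(F')^*\}\to\langle F,F'\rangle$. For $F\in C_c^\infty$, Taylor's formula gives, in operator norm,
$$
[\varepsilon^{-2m}(T+V),c(F)]=-c(\mathsf hF)+O(\varepsilon). \tag{3.11}
$$
The next lemma says that the interaction does not change this equation of motion at low energy.

**Lemma 10 (Free equation of motion).** *Suppose that $g\to0$ or $\nu^2=2m+1$. For $F\in C_c^\infty$, the operators $c(F)$ and $c(F)^*$ are bounded for $\|\cdot\|_K$, uniformly in $\theta$ and over bounded subsets of $C_c^\infty$. Moreover,*
$$
\big\|R\big([K,c(F)]+c(\mathsf hF)\big)R\big\|\to0 . \tag{3.12}
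$$

*Proof.* In both cases $g$ is bounded. Say that an operator $Z$ has *size* at most $\delta$ if $|\langle\Phi',Z\Phi\rangle|\le\delta\|\Phi'\|_K\|\Phi\|_K$ for all $\Phi,\Phi'$. This implies $\|RZR\|\le\delta$. We shall also use $R_\delta=(1+\delta K)^{-1}$, for $0<\delta\le1$, which satisfies
$$
\|\Phi-R_\delta\Phi\|\le\delta^{1/2}\|\Phi\|_K,\qquad \|(1+K)R_\delta\|\le\delta^{-1}. \tag{3.13}
$$

**(i) Commutators with the interaction.** Let $B=c(F_1)\cdots c(F_p)$ with $F_i\in C_c^\infty$, and let $[\cdot,\cdot\}$ denote the graded commutator. By (2.2),
$$
\langle\Phi',[\varepsilon^{-2m}W,B]\Phi\rangle=-\sum_A\big([O_A,B^*\}\Phi',\,O_A\Phi\big). \tag{3.14}
$$
Expand $[\psi_J(k),B^*\}$ by the anticommutation relations. Each term is, up to sign, the product of three factors:

- one or more contractions $\{\psi_j(k),c(F_i)^*\}=F_i^{(j)}(x_k)+O(\varepsilon)$;
- the uncontracted operators $c(F_i)^*$, which are bounded;
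- a field $\psi_{J'}(k)$ with $J'\subsetneq J$, on the right.

These terms vanish unless $x_k$ lies in a bounded interval. Since $\dim J'\le\dim J-1$, the bounds (3.10) and (3.5) apply. The term $J$ of $[O_A,B^*\}$ contributes to (3.14) with size $O(\varepsilon^{1/4})$ if $\dim J>2m+1$, and with size $O(\sqrt g)$ otherwise. Together with (3.11), this proves (3.12) when $g\to0$.

In both cases $[K,c(F)]$ has bounded size. For $a=c(F)$, we have
$$
a^*Ka+aKa^*=\{a,a^*\}K+a^*[K,a]+a[K,a^*].
$$
Hence $Y^2=\|a\Phi\|_K^2+\|a^*\Phi\|_K^2$ satisfies $Y^2\le C\|\Phi\|_K^2+CY\|\Phi\|_K$. This proves the boundedness statement.

**(ii) The marginal case: an approximate time derivative.** Now let $\nu^2=2m+1$. Only $J=J_0$ contributes in the limit. With $O=\sqrt u\sum_A\kappa_{A,J_0}O_A$, we have, up to an error of size $o(1)$,
$$
\langle\Phi',[\varepsilon^{-2m}W,B]\Phi\rangle=-\big([\psi_{J_0},B^*\}\Phi',\,O\Phi\big). \tag{3.15}
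$$
For real $\varphi\in C_c^\infty$, put $O_\varphi=\varepsilon\sum_k\varphi(x_k)O(k)$. We claim that
$$
\|RO_\varphi R\|\to0 . \tag{3.16}
$$
We prove this by showing that $O_\varphi$ is close to the commutator of $K$ with a small operator. The construction averages over many scales, as in the usual proof that a set of critical codimension has zero capacity [AH].

Choose real $f_1,\dots,f_\nu$, each the $(m+1)$-th derivative of a function in $C_c^\infty$, whose Wronskian $\mathrm{Wr}$ has integral $\pm1$. Such a choice exists. In Fourier variables, that integral is the multilinear form on the hyperplane $\sum_l\xi_l=0$ with kernel proportional to
$$
\prod_l\xi_l^{m+1}\prod_{l<l'}(\xi_l-\xi_{l'}),
$$
and this kernel does not vanish identically there.

Put $f^{P,y}(x)=P^{1/2}f(P(x-y))$, and for a large integer $M$ set
$$
B_P=P^{1/2-m}\int\varphi(y)\,c(f_1^{P,y})\cdots c(f_\nu^{P,y})\,dy,\qquad \bar B=\frac1M\sum_{P\in\{2^{M+1},\dots,2^{2M}\}}B_P .
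$$
We let $\theta\to\infty$ with $M$ fixed. The constants $C$ below do not depend on $M$ or $P$. Since $\|B_P\|\le CP^{1/2-m}$, we have $\|R[K,\bar B]R\|\le2\|\bar B\|\le C2^{-M}$.

Consider first the interaction. Contracting $\psi_j(k)$ with $c(f^{P,y})^*$ gives $P^{j+1/2}f^{(j)}(P(x_k-y))+o(1)$, and confines $y$ to an interval of length $O(1/P)$. The coefficient of $\psi_{J'}(k)$ in $[\psi_{J_0}(k),B_P^*\}$ therefore has norm at most
$$
CP^{1/2-m}\,P^{(2m+1-\dim J')/2}\,P^{-1}=CP^{-\dim J'/2}.
$$
For $J'=\emptyset$ this coefficient is the number
$$
\pm P\int\varphi(y)\,\mathrm{Wr}(P(x_k-y))\,dy+o(1)=\varphi(x_k)+O(1/P)+o(1),
$$
once the sign of $f_1$ is chosen suitably. By (3.15) and (3.10), the operator $[\varepsilon^{-2m}W,\bar B]+O_\varphi$ has size at most $C2^{-M/2}+o(1)$.

Consider next the one-body part. By (3.11), its commutator with $B_P$ replaces one function $f_l^{P,y}$ by $\mathsf hf_l^{P,y}$, whose norm is $O(P^{2m})$. Moving one of the other factors to the right, we find
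$$
\big\|[\varepsilon^{-2m}(T+V),B_P]\Phi\big\|\le C\sum_lY_{l,P}+o(1)\|\Phi\|,\qquad Y_{l,P}^2=P^{2m+1}\int_{\operatorname{supp}\varphi}\|c(f_l^{P,y})\Phi\|^2dy .
$$
Take $U\supset\operatorname{supp}\varphi$ in (3.7). Let $\Xi$ be the step function equal to $\varepsilon^{-1/2}\zeta(x_k)c_k\Phi$ on $[x_k,x_k+\varepsilon)$. Plancherel's identity gives
$$
Y_{l,P}^2\le\int P^{2m}|\hat f_l(\xi/P)|^2\,\|\hat\Xi(\xi)\|^2d\xi .
$$
The range $|\xi|>\pi/\varepsilon$ contributes $o(1)\|\Phi\|_K^2$, because $\hat f_l$ decays. On the remaining range we use $\|\hat\Xi(\xi)\|^2\le\varepsilon\|\hat c(\varepsilon\xi)\Phi\|^2$. As $\hat f_l$ vanishes to order $m+1$ at $0$, the dyadic sum satisfies
$$
\sum_PP^{2m}|\hat f_l(\xi/P)|^2\le C\xi^{2m}.
$$
Thus (3.7) gives $\sum_PY_{l,P}^2\le(C+o(1))\|\Phi\|_K^2$. By the Cauchy–Schwarz inequality, $[\varepsilon^{-2m}(T+V),\bar B]$ has size at most $CM^{-1/2}+o(1)$.

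Altogether $\limsup\|RO_\varphi R\|\le CM^{-1/2}$ for every $M$, which proves (3.16).

**(iii) The marginal case: conclusion.** Apply (3.15) with $B=c(F)$. It remains to show that
$$
\big(F^{(j)}\psi_{J'}\Phi',\,O\Phi\big)\to0,\qquad J'=J_0\setminus\{j\},
$$
uniformly over $\|(1+K)\Phi\|\le1$ and $\|(1+K)\Phi'\|\le1$.

Take a smooth probability density supported in $(0,h)$, and let $\pi_l$ be its mass on $[\varepsilon l,\varepsilon(l+1))$. Replace each factor $\psi_i(k)$ of $\psi_{J'}(k)$ by $\sum_l\pi_l\psi_i(k+l)$. This multiplies its symbol by a function of modulus at most $1$, which differs from $1$ by at most $C|h\phi/\varepsilon|^{1/4}$. We have $\dim J'+\frac12<2m+1$. Changing one factor at a time, (3.9) and (3.5) bound the total error by $Ch^{1/4}$.

Each smoothed factor has the form $c(F')$, with $F'$ in a bounded subset of $C_c^\infty$ depending on $h$. The smoothed version $\Xi(k)$ of $F^{(j)}(x_k)\psi_{J'}(k)\Phi'$ therefore satisfies
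$$
\|\Xi(k)\|_K\le C_h,\qquad \|\Xi(k)-\Xi(l)\|\le C_h|x_k-x_l| .
$$
With a fine smooth partition of unity, we may approximate $\Xi$ uniformly by a finite sum $\sum_i\varphi_i(x_k)\Xi(k_i)$. For each term, (3.13) and (3.5) give
$$
|\langle\Xi(k_i),O_{\varphi_i}\Phi\rangle|\le C\delta^{1/2}+C\delta^{-1}\|RO_{\varphi_i}R\| .
$$
Let $\theta\to\infty$ and use (3.16). Then let $\delta$, the mesh of the partition and $h$ tend to zero, in that order. ∎

*Proof of Theorem 2(i).* If $\nu^2>2m+1$ then $g\to0$, so Lemma 10 applies in all cases. We identify the limit by the argument which shows uniqueness of quasi-free ground states [BR].

Define operators $0\le\Pi_\theta\le1$ on $L^2(\mathbb R)$ by $\langle F,\Pi_\theta F'\rangle=\langle c(F')^*c(F)\rangle$, and let $\Pi$ be a weak limit point. For $F\in C_c^\infty$, put $\Theta=c(F)^*\Psi$, so that $\|\Theta\|_K\le C$. As $K\Psi=0$, the adjoint of (3.12) gives
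$$
RK\Theta=R\,c(\mathsf hF)^*\Psi+o(1).
$$
Take the inner product with $(1+K)R_\delta\Theta$ and use (3.13):
$$
0\le\langle\Theta,KR_\delta\Theta\rangle=\langle c(F)c(\mathsf hF)^*\rangle+O(\delta^{1/2})+o(1).
$$
The same argument applies to $c(F)\Psi$. Letting $\theta\to\infty$ and then $\delta\to0$, we obtain
$$
\langle F,(1-\Pi)\mathsf hF\rangle\ge0,\qquad \langle\mathsf hF,\Pi F\rangle\le0, \tag{3.17}
$$
both numbers being real.

In Fourier variables, multiplication by the phase $e^{i\xi^{2m+1}/(2m+1)}$ conjugates $\mathsf h$ to $i\partial_\xi$ and preserves the Schwartz space. Hence $\mathsf h$ is essentially self-adjoint on $C_c^\infty$ and has no eigenvalues. Its generalised eigenfunction of energy $-v$ is $\mathrm{Ai}_{2m+1}(\cdot+v)$, so $\mathbf 1_{\mathsf h<0}$ has kernel $\mathcal A$.

The inequalities (3.17) thus extend to the domain of $\mathsf h$. Their reality implies, by polarisation, that $\Pi$ commutes with $\mathsf h$. They then force $\Pi=0$ on the positive spectral subspace and $\Pi=1$ on the negative one. So $\Pi_\theta\to\Pi=\mathbf 1_{\mathsf h<0}$ weakly.

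It follows that $c((1-\Pi)F)\Psi\to0$ and $c(\Pi F)^*\Psi\to0$ for all $F\in L^2$. In any product of fields, split each one into these two components and anticommute the vanishing ones to the ends. This proves Wick's rule in the limit: for orthonormal $F_i$,
$$
\Big\langle\prod_ic(F_i)^*c(F_i)\Big\rangle\to\det\big[\langle F_i,\Pi F_j\rangle\big]. \tag{3.18}
$$

Let $\varphi:\mathbb R\to[0,1]$ be a step function with bounded support. Divide its support into intervals $U_i$ of length at most $h$, on which it takes constant values $\varphi_i$, and put $F_i=|U_i|^{-1/2}\mathbf 1_{U_i}$. Let $N_i$ count the particles with $x_k\in U_i$, and let $\hat n_i$ be the occupation number of the constant mode on these sites.

All these operators commute, $N_i-\hat n_i$ takes non-negative integer values, and $\|\hat n_i-c(F_i)^*c(F_i)\|\to0$. The Poincaré inequality and (3.10) with $J=\{1\}$ give $\sum_i\langle N_i-\hat n_i\rangle\le Ch^2$. By (3.18),
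$$
\mathbb E\prod_{k\in S(\lambda)}(1-\varphi(x_k))=\Big\langle\prod_i(1-\varphi_i\hat n_i)\Big\rangle+O(h^2)=\det\big[\delta_{ij}-\varphi_i\langle F_i,\Pi F_j\rangle\big]+O(h^2)+o(1).
$$
As $\Pi$ is locally of trace class, the determinant tends to $\det(1-\varphi\mathcal A)$ when $h\to0$. Thus the particle counts in bounded intervals converge jointly to those of the Airy process. By (3.5), so do the counts in half-lines $(s,\infty)$. These determine the law of the top $n$ particles, whose rescaled positions are $X_i-(i-1)\varepsilon$. ∎

### 3.4 Level repulsion in the unstable case

*Proof of Theorem 2(ii).* Since $u$ is bounded and $g\to\infty$, we have $\nu^2\le2m$. Choose $A\in\mathcal P$ with $|A|=\nu$. By (2.2),
$$
\kappa_{A,J_0}\psi_{J_0}=g^{-1/2}O_A-\sum_{J\ne J_0}\kappa_{A,J}\,\varepsilon^{(\dim J-\nu^2)/2}\psi_J .
$$
The bounds (3.5) and (3.10) now give, for every bounded $U$,
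$$
\|\psi_{J_0}\Psi\|_U\to0 . \tag{3.19}
$$

Fix a small $h>0$ and integers $0=r_1<\dots<r_\nu\le2h/\varepsilon$. Let $\tilde\psi_j(k)$ be $j!\,\varepsilon^{-j-1/2}$ times the divided difference of $r\mapsto c_{k+r}$ at $r_1,\dots,r_{j+1}$. Newton interpolation is triangular, so
$$
c_{k+r_1}\cdots c_{k+r_\nu}=\varepsilon^{\nu^2/2}\,\frac{\prod_{l<i}(r_i-r_l)}{\prod_{j<\nu}j!}\ \tilde\psi_0(k)\cdots\tilde\psi_{\nu-1}(k).
$$
By the Hermite–Genocchi formula, the symbols of $\varepsilon^{1/2}\tilde\psi_j$ and $\varepsilon^{1/2}\psi_j$ are both equal to $(i\phi/\varepsilon)^j$ times an average of $e^{it\phi}$ over $t\in[0,2h/\varepsilon]$. They are bounded by $|\phi/\varepsilon|^j$, and they differ by at most $Ch^{1/4}|\phi/\varepsilon|^{j+1/4}$.

Since $\nu^2+\frac12<2m+1$, we may change one factor at a time using (3.9). With (3.19), this gives, uniformly in the $r_i$,
$$
\|\tilde\psi_0\cdots\tilde\psi_{\nu-1}\Psi\|_U^2\le Ch^{1/2}+o(1).
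$$
Therefore
$$
\sum_{k:\,x_k\in U}\langle n_{k+r_1}\cdots n_{k+r_\nu}\rangle\le C\varepsilon^{\nu^2-1}(h/\varepsilon)^{\nu(\nu-1)}\big(h^{1/2}+o(1)\big).
$$
Summing over the $O((h/\varepsilon)^{\nu-1})$ choices of the $r_i$, we obtain, for every bounded $U$,
$$
\limsup_{\theta\to\infty}\mathbb P(X_\nu\in U,\ X_1-X_\nu<h)\le C_U\,h^{\nu^2-1/2}. \tag{3.20}
$$

We compare this with the Airy process. Its correlation function $\rho_\nu(y)$, divided by $\prod_{i<j}(y_i-y_j)^2$, is the Gram determinant in $L^2(0,\infty)$ of the divided differences of $y\mapsto\mathrm{Ai}_{2m+1}(y+\cdot)$. This quotient is continuous.

It is also positive on the diagonal. Indeed, a linear relation between derivatives of $\mathrm{Ai}_{2m+1}$ on a half-line would hold everywhere by analyticity, which its unimodular Fourier transform forbids. By (A.1), for an open interval $U$ far enough to the right,
$$
\mathbb P(\mathfrak a_\nu\in U,\ \mathfrak a_1-\mathfrak a_\nu<h)\ge c\,h^{\nu^2-1}. \tag{3.21}
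$$

Suppose that some normalisation of $(\lambda_1,\dots,\lambda_\nu)$ converges to $(\mathfrak a_1,\dots,\mathfrak a_\nu)$ along a subsequence. By Theorem 3, $X_1$ has a non-degenerate limit along a further subsequence. By the convergence of types theorem, $(X_i)_{i\le\nu}$ then converges to $(\sigma\mathfrak a_i+\alpha)_{i\le\nu}$ for some $\sigma>0$ and $\alpha\in\mathbb R$. The events above are open, so (3.20) contradicts (3.21) for small $h$. ∎

### 3.5 The profile near the edge

*Proof of Theorem 4.* There are four steps.

**(i) The constant.** On an interval of length $\ell$, the infimum defining $\mathcal E_N$ becomes $\ell^{-2m}\mathcal E_N$. Placing trial functions side by side shows that $N^{-2m}\mathcal E_N$ is subadditive. So $\xi_m$ exists and is finite.

If $f$ is smooth and compactly supported in an interval of length $\ell$, its derivatives have mean zero. Wirtinger's inequalities give
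$$
\|f^{(m)}\|_2\ge(2\pi/\ell)^{m-1}\|f'\|_2\ge\tfrac12(2\pi/\ell)^m\|f\|_2 .
$$
Apply this in the variable $y_i$, with $\ell_i=y_{i-1}-y_{i+1}$, $y_0=1$ and $y_{N+1}=0$. Since $\sum_i\ell_i\le2$, convexity gives $\sum_i\ell_i^{-2m}\ge N(N/2)^{2m}$. Hence $\mathcal E_N\ge\frac14\pi^{2m}N^{2m+1}$, which is the stated lower bound.

Set $\mathcal E_0=0$ and $\varrho=\pi^{-1}\xi_m^{-1/(2m)}$. For $\mu>0$, let $\Omega(\ell,\mu)=\min_N(\ell^{-2m}\mathcal E_N-\mu N)$. The asymptotics of $\mathcal E_N$ give
$$
\lim_{\ell\to\infty}\frac{\Omega(\ell,\mu)}\ell=-\mathsf p(\mu),\qquad \mathsf p(\mu)=\frac{2m}{2m+1}\,\varrho\,\mu^{1+1/(2m)}. \tag{3.22}
$$

**(ii) Convergence in a box.** Let $I$ be an interval of $\ell L$ sites. Let $\mathcal Z$ be $L^{2m}(T+W)$ with all monomials involving a site outside $I$ removed. We claim that the least eigenvalue of $\mathcal Z-\mu N_I$ tends to $\Omega(\ell,\mu)$ as $L\to\infty$.

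For the upper bound, sample a smooth trial function on the lattice. For large $L$ the interaction vanishes on its support, and the kinetic energy converges.

For the lower bound, take a minimiser with a definite number $N$ of particles. Its energy is at most $0$. By (3.2), the number $N$ and the expectations of $L^{2m}T$ and $L^{2m}W$ are bounded. Pass to a subsequence with $N$ constant. Let $\Upsilon_L$ be the antisymmetric wave function on $\mathbb Z^N$, and let $\Upsilon_L^+$ be its restriction to $k_1>\dots>k_N$, extended by zero and of unit norm.

Call a point of $\mathbb Z^N$ *close* if two of its coordinates differ by at most $m/2$. By the hypothesis on $\mathcal P$, the squared norm of $\Upsilon_L$ on close points is $O(L^{-2m})$. For $m=2$, any $\{0,r\}\in\mathcal P$ suffices for this, because $c_kc_{k+r}-rc_kc_{k+1}$ is $c_k$ times a linear combination of the $(\nabla^2c)_l$.

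Consider the $m+1$ points used by one difference $\nabla_i^m$. They cannot include both a non-close point inside the chamber and a non-close point outside it. Two such points would be more than $m/2$ away from a wall lying between them. So, up to values at close points, $\nabla_i^m\Upsilon_L^+$ equals either $0$ or $\nabla_i^m\Upsilon_L$. Hence
$$
L^{2m}\sum_i\|\nabla_i^m\Upsilon_L^+\|^2\le C .
$$

Rescale the lattice by $1/L$. A subsequence of the $\Upsilon_L^+$ then converges in $L^2$ to a normalised function $\Upsilon^+\in H^m(\mathbb R^N)$ supported in the closed simplex. The simplex is convex, so dilation and mollification approximate $\Upsilon^+$ in $H^m$ by admissible trial functions.

The limit of $\Upsilon_L$ is the antisymmetrisation of $\Upsilon^+$, whose $N!$ terms have essentially disjoint supports. Fatou's lemma in Fourier variables, with $\eta(0)=1$, gives
$$
\liminf L^{2m}\langle T\rangle_{\Upsilon_L}\ge\sum_i\|\partial_i^m\Upsilon^+\|_2^2\ge\ell^{-2m}\mathcal E_N .
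$$
This proves the claim.

**(iii) The local density.** Let $t\to\infty$ with $t\varepsilon^{2m}\to0$, so that $L=L(t)\to\infty$. Let $I=I_1\cup\dots\cup I_\ell$ consist of cells starting at the first site with $x_k\ge-t$. For fixed $\ell$, $L^{2m}v\to-1$ uniformly on these cells and their neighbours. Below, $o(\ell)$ refers to $\theta\to\infty$ followed by $\ell\to\infty$. Put
$$
Y=L^{2m}\sum_{k\in I}\langle Z_k\rangle-\langle N_I\rangle .
$$
Delete particles from $\Psi$ with $\chi_{0,\ell+1}$, then insert a minimiser of $\mathcal Z-N_I$. By (3.4) and (3.6), the first operation changes $L^{2m}\langle H\rangle$ by $-Y+O(1)$. The second changes it by $\Omega(\ell,1)+o(1)$. Since $H\ge0$,
$$
Y\le-\ell\,\mathsf p(1)+o(\ell). \tag{3.23}
$$
Next apply step (ii) and (3.22) with $\mu=1\pm\delta$. As $N_I$ commutes with $\mathcal Z$ and $\mathsf p'(1)=\varrho$, we obtain the operator inequality
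$$
\mathcal Z-N_I\ge-\ell\,\mathsf p(1)+\delta\,|N_I-\varrho\ell|-C\delta^2\ell-o(\ell).
$$
Apply to it the deletion map with cutoff $1-\chi_{1,\ell}$ on $I$, and take the expectation in $\Psi$. By (3.4) and (3.6), the left side becomes $Y+O(1)$, and the expected number of deleted particles is $O(1)$. Comparing with (3.23) and letting $\delta\to0$, we find
$$
\mathbb E\,|N_I-\varrho\ell|=o(\ell). \tag{3.24}
$$

**(iv) Summation.** Let $s\to\infty$ with $s\varepsilon^{2m}\to0$. Since (3.24) holds along every admissible sequence $t$, it holds uniformly for $\sqrt s\le t\le s$. The window at depth $t$ has length $(1+o(1))\,\ell\,t^{-1/(2m)}$ in the variable $x$.

Tile $[-s,-\sqrt s]$ by consecutive windows. By (3.5) and (3.6), the expected number of particles to their right is $o(s)$. Hence, in $L^1$,
$$
s^{-1-1/(2m)}\,\#\{k\in S(\lambda):x_k\ge-s\}\ \to\ \frac{2m}{2m+1}\,\varrho .
$$
Inverting this relation gives (1.3) with $\lambda_i-i+1$ in place of $\lambda_i$. When $i/\theta\to0$, the difference is negligible compared with the right side of (1.3). ∎

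## 4 Hermitian matrix models and total positivity

### 4.1 A correlation inequality for classical ensembles

*Proof of Proposition 6.* Property (1.4) is preserved under products. In case (a), each factor $(y_i-y_j)_+^\beta$ satisfies it because $t\mapsto t_+^\beta$ is log-concave.

In case (b), it suffices to treat one determinant, on the finite set formed by the coordinates of $y$ and $y'$. We then have a rectangular matrix with non-negative maximal minors, which we may assume are not all zero. Multiply it by the strictly totally positive matrix $(q^{(i-j)^2})$, with $0<q<1$. All maximal minors become positive by the Cauchy–Binet formula, and we recover the original ones as $q\to0$.

For a positive function on a finite distributive lattice, (1.4) follows by telescoping from the case where $y$ and $y'$ both cover $y\wedge y'$. In that case one particle moves from $a$ to the next point $a'$, and another from $e$ to $e'$, with $a<a'<e<e'$. Suppressing the common columns, the three-term Plücker relation reads
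$$
[a\,e]\,[a'e']=[a\,a']\,[e\,e']+[a\,e']\,[a'e]\ \ge\ [a\,e']\,[a'e].
$$
This is the required inequality. ∎

We use the four functions theorem of Ahlswede and Daykin, in the form given in [KR]. If non-negative functions on $\mathbb R^N$ satisfy $f_1(y)f_2(y')\le f_3(y\vee y')f_4(y\wedge y')$, then $\int f_1\int f_2\le\int f_3\int f_4$ for every $\sigma$-finite product measure.

Apply this to $p$ times indicator functions. For intervals $U_1<U_1'$ and $U_2<U_2'$, the law $\mathsf P$ of the two largest points of a totally positive ensemble satisfies
$$
\mathsf P(U_1\times U_2)\,\mathsf P(U_1'\times U_2')\ \ge\ \mathsf P(U_1\times U_2')\,\mathsf P(U_1'\times U_2). \tag{4.1}
$$

By the Jacobi–Trudi formula, a Schur measure with non-negative specialisations, conditioned on having at most $N$ parts, is of type (b) in the variables $\lambda_i-i+1$. Letting $N\to\infty$ gives (4.1) for $(\lambda_1,\lambda_2)$.

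Finally, (4.1) is preserved by centring and scaling, and by weak convergence to a law with a density.

### 4.2 The far tail of the higher-order Airy process

**Lemma 11 (Oscillating decay).** *Put $\sigma=\sin\frac\pi{2m}$, $\tau=\cos\frac\pi{2m}$ and $\ell=y^{-1/(2m)}$. There are $M_y>0$ and $\alpha_y\in\mathbb R$ such that, as $y\to+\infty$,*
$$
\mathrm{Ai}_{2m+1}(y+t\ell)=M_y\,e^{-\sigma t}\big(\cos(\tau t+\alpha_y)+o(1)\big)
$$
*locally uniformly in $t$. The left side is $O(M_ye^{-\sigma t})$ uniformly in $t\in\mathbb R$.*

*Proof.* Let $S(z)=(-1)^{m+1}z^{2m+1}/(2m+1)-z$. After rescaling and moving the contour,
$$
\mathrm{Ai}_{2m+1}(y+t\ell)=\frac1{2\pi i\ell}\int_{\sigma+i\mathbb R}e^{(y/\ell)S(z)-tz}\,dz .
$$
Write $z=\sigma+iw$ and $w+i\sigma=re^{i\vartheta}$, with $0<\vartheta<\pi$. Then $\partial_w\operatorname{Re}S=-r^{2m}\sin2m\vartheta$. The critical points on the line are at $\vartheta=j\pi/(2m)$, for $1\le j\le2m-1$. There
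$$
\operatorname{Re}S=\sigma\Big(\frac{(-1)^{j+1}r^{2m}}{2m+1}-1\Big),\qquad r=\frac{\sigma}{\sin\vartheta}\le1 .
$$
Also $\operatorname{Re}S\sim-\sigma w^{2m}$ at infinity.

The maximum is therefore attained exactly at $j=1$ and $j=2m-1$, that is, at $z=\sigma\pm i\tau$. These points are distinct because $m\ge2$. They are zeros of $S'$ and non-degenerate maxima of $\operatorname{Re}S$ on the line. Laplace's method gives two complex conjugate contributions, whose sum has the stated form. Taking absolute values under the integral gives the uniform bound. ∎

*Proof of Theorem 7.* It suffices to show that $(\mathfrak a_1,\mathfrak a_2)$ violates (4.1). By Andréief's identity, the two-point correlation function is
$$
\rho_2(y_1,y_2)=\frac12\int_0^\infty\!\!\int_0^\infty\det\big[\mathrm{Ai}_{2m+1}(y_i+v_j)\big]_{i,j=1,2}^2\,dv_1dv_2 .
$$
Whatever the phase $\alpha$,
$$
\det\big[\cos(\tau t_i+\tau v_j+\alpha)\big]_{i,j=1,2}=-\sin\tau(t_1-t_2)\,\sin\tau(v_1-v_2).
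$$
Lemma 11 and dominated convergence thus give, with a constant $C_m>0$,
$$
\frac{\rho_2(y+t_1\ell,\,y+t_2\ell)}{\ell^2M_y^4}\ \to\ C_m\,e^{-2\sigma(t_1+t_2)}\sin^2\tau(t_1-t_2). \tag{4.2}
$$

By (A.1), the density of $(\mathfrak a_1,\mathfrak a_2)$ lies between $\rho_2/2$ and $\rho_2$ when both arguments are large. If (4.1) held, shrinking the intervals would give
$$
\rho_2(y_1,y_2)\,\rho_2(y_1',y_2')\ge\tfrac14\,\rho_2(y_1,y_2')\,\rho_2(y_1',y_2)
$$
for all large $y_2<y_2'<y_1<y_1'$. Take these four points to be $y+t\ell$, with $\tau t=0,\frac\pi2,\pi,\frac{3\pi}2$ respectively, and divide by $\ell^4M_y^8$. By (4.2), the left side tends to zero and the right side has a positive limit. This is a contradiction. ∎

## 5 Conclusions and perspectives

The higher-order Airy processes extend beyond free fermions, and for repulsive density interactions the condition $\nu^2\ge2m+1$ says exactly how far. They cannot be reached from one-matrix models, non-intersecting paths or positive Schur measures. In particular, the negative weights met by Bocini and Stéphan [BS] cannot be avoided by choosing another model of these types with the same edge.

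Several questions remain open. In the unstable regime we have proved tightness of $X_1$, enhanced level repulsion and, for generic repulsion, a universal profile. We have not proved that the edge process converges to a unique limit. Our obstruction there uses the first $\nu$ parts jointly, so it does not by itself distinguish the law of $\lambda_1$ from $F_{2m+1}$. We have not treated attractive interactions, nor the crossover window in which $\nu^2\le2m$ and $g$ stays of order one. The exact value of $\xi_m$ is also unknown to us.

## Appendix A: Reminders and elementary inequalities

**Discrete Sobolev inequality.** Let $I$ have $L\ge m$ sites, and take norms in $\ell^2(I)$. Write $f=P+\tilde f$, where $P$ is the polynomial of degree less than $m$ which agrees with $f$ at the first $m$ sites. Repeated summation and the Cauchy–Schwarz inequality give
$$
\|\nabla^j\tilde f\|\le L^{m-j}\|\nabla^mf\|\qquad(0\le j\le m).
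$$
Equivalence of norms on polynomials gives $L^j\|\nabla^jP\|\le C\|P\|$, uniformly in $L$. Together these prove (3.1).

**Local exclusion.** This argument goes back to Dyson and Lenard [DL]. The case $j=0$ above bounds the distance from $f$ to an $m$-dimensional subspace. Each mode holds at most one fermion, so second quantisation gives $N_I\le m+L^{2m}G_I$. This also holds trivially if $L<m$.

Split $I$ into at most $q$ pieces of length at most $\lceil L/q\rceil$. We obtain
$$
N_I\le mq+(2L/q)^{2m}G_I
$$
for every integer $q\ge1$, the case $q>L$ being trivial. For $M>0$, the choice $q=\lceil2(M/\delta)^{1/(2m)}\rceil$ proves (3.2).

**Top points of a determinantal process.** Let $\rho_n$ be the correlation functions of the Airy process, and $p_n$ the density of $(\mathfrak a_1,\dots,\mathfrak a_n)$. For $y_1>\dots>y_n$, a union bound gives
$$
0\le\rho_n(y)-p_n(y)\le\int_{y_n}^\infty\rho_{n+1}(y,z)\,dz .
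$$
Fischer's determinant inequality gives $\rho_{n+1}(y,z)\le\rho_n(y)\rho_1(z)$. Hence
$$
\Big(1-\int_{y_n}^\infty\rho_1\Big)\rho_n(y)\le p_n(y)\le\rho_n(y). \tag{A.1}
$$
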